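\documentclass[11pt,reqno,oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,paralist}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\ip}[2]{\langle #1,\,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\im}{Im}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}

\begin{document}
\title[Sharp Thresholds under Uniform Correlation Decay]
{Sharp Thresholds for Large Sample Covariance Matrices with Uniform Correlation Decay}
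\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine exactly when the Marchenko-Pastur (MP) law is guaranteed for $V_n=\frac1nXX^\top$, if $X$ is a Gaussian $p\times n$ matrix with standardized entries, $p/n\to y\in(0,\infty)$, and nothing is known about the correlations except a uniform bound $a_n/n$. Fleermann and Heiny proved the law for $a_n=n^{o(1)}$. We show that it holds for all such ensembles if and only if $a_n=o(\sqrt n)$, and that the optimal rate for smooth test functions is $(1+a_n^2)/n$. For convergence in probability of the $q$-th moment, $q\geq2$, the exact condition is $a_n=o(n^{1/q})$, and for the operator norm it is $a_n\to0$. In both cases we also find the exact condition for almost sure convergence. For the norm and $a_n=c/\log n$ it reads $c\le 1/(2\sqrt y)$. The main tool is a dimension-free comparison with the white Wishart matrix. It also yields a necessary and sufficient condition for the MP law for non-Gaussian linear ensembles whose correlations are only small in mean square.
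\end{abstract}
\keywords{Sample covariance matrices, Marchenko-Pastur law, correlated Gaussian, operator norm, Dyson equation}
\subjclass[2020]{Primary: 60B20. Secondary: 60F15, 60G15}
\maketitle

\section{Introduction}

When the number $p$ of variables in a data set is comparable to the number $n$ of observations, the eigenvalues of the sample covariance matrix spread out even if the population is white. For i.i.d.\ Gaussian entries their distribution approaches the Marchenko-Pastur law \cite{MP}, and the largest of them tends to the right end of its support \cite{Geman}. These two facts are the null model for much of high-dimensional statistics, so one would like to know how much correlation they tolerate.

Many answers keep the observations independent \cite{BZ}, or let correlations decay with the distance between entries \cite{EKS}. Fleermann and Heiny \cite{FH} considered a model with no such structure: the entries are jointly Gaussian, and any two of them have correlation at most $a_n/n$ in absolute value. By the method of moments, they proved the almost sure MP law when $a_n=o(n^\epsilon)$ for all $\epsilon>0$. They showed that this condition is needed for the convergence of all moments, which leaves open whether it is needed for the law itself. They also proved that the operator norm converges to the edge when $a_n=O(n^{-\epsilon})$ for some $\epsilon>0$, and that this can fail when $a_n=1$.

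For symmetric matrices, the semicircle law under the correlation bound $1/n$ is proved in \cite{CFK}. Convergence of the largest eigenvalue for $a_n=O(n^{-\epsilon})$ is proved in \cite{BMP}, whose authors remark that their argument covers $a_n=O((\log n)^{-t})$ with $t>4$. The general theory of Gaussian matrices gives more at the edge. In the model of \cite{FH}, the inequalities of Bandeira, Boedihardjo and van Handel \cite{BBvH} yield convergence of the norm for $a_n=o((\log n)^{-3})$, and their recent sharpening in \cite{BKNPW} yields it for $a_n=o(1/\log n)$. These results require the covariance matrix of the entries to have operator norm $o(n)$. As this norm can be of order $na_n$, they do not apply directly when $a_n$ is large.

Here we find the exact thresholds. Theorem~\ref{thm:MP} shows that the MP law survives up to correlations $o(n^{-1/2})$ and no further. It also gives the optimal rate of convergence and the threshold for each moment of order $q\ge2$. Theorem~\ref{thm:norm} shows that the norm converges in probability as soon as $a_n\to0$, without logarithmic loss, and gives the exact almost sure criterion. Both rest on Theorem~\ref{thm:comp}: the correlations change the expectation of an \emph{unnormalized} smooth linear eigenvalue statistic by only $O(a_n^2)$, uniformly in the dimension. Comparing $a_n^2$ with $n$ gives the threshold in the bulk, and comparing it with $1$ gives the threshold at the edge. Theorem~\ref{thm:linear} removes both the Gaussian assumption and the uniformity of the bound from the MP law.

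Several ideas in the proofs are borrowed. Excluding outliers through smooth linear statistics goes back to Haagerup and Thorbj{\o}rnsen \cite{HT}. The role of crossing terms, and their control along a Gaussian interpolation, come from \cite{Tropp,BBvH}. The use of imaginary parts as weights for the matrix Dyson equation is familiar from \cite{HRS,AEK}. We measure the covariance in the Hilbert-Schmidt norm instead of the operator norm, and we prove a stability estimate in this norm that needs neither flatness nor a small error.

Section~\ref{sec:setup} contains the model and the four theorems. We prove Theorem~\ref{thm:comp} in Section~\ref{sec:comp}, and deduce Theorems~\ref{thm:MP}, \ref{thm:norm} and~\ref{thm:linear} in Sections~\ref{sec:MP}, \ref{sec:norm} and~\ref{sec:linear}.

\section{Setup and Results}\label{sec:setup}

Let $X_n$ be a real $p\times n$ random matrix, where $p=p(n)$, and put $y_n=p/n$. The covariance matrix $\Sigma_n$ of its entries is indexed by pairs $\alpha\in[p]\times[n]$, where $[k]=\{1,\dots,k\}$. We study
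\[
V_n=\frac1nX_nX_n^\top,\qquad \mu_n=\frac1p\sum_{i=1}^p\delta_{\lambda_i(V_n)},
\]
and call $\mu_n$ the empirical spectral distribution (ESD) of $V_n$. The sequence $p(n)$ and a sequence $a_n>0$ are fixed throughout. An ensemble $(X_n)_n$ is \emph{admissible} if the following assumptions hold.
\begin{enumerate}
\item[(A1)] The entries of $X_n$ are centered and jointly Gaussian, with variance $1$.
\item[(A2)] $|\Sigma_n(\alpha,\beta)|\le a_n/n$ whenever $\alpha\ne\beta$.
\item[(A3)] $y_n\to y\in(0,\infty)$.
\end{enumerate}
All $X_n$ live on one probability space, and their dependence for different $n$ is arbitrary. In contrast to \cite{FH}, no growth condition on $a_n$ is part of (A2).

We write $\ip\nu f=\int f\,d\nu$. The operator, Hilbert-Schmidt and trace norms of a matrix are $\|\cdot\|$, $\|\cdot\|_2$ and $\|\cdot\|_1$. With $y_\pm=(1\pm\sqrt y)^2$, the MP distribution is
\[
\mu^y(dx)=\frac{\sqrt{(y_+-x)(x-y_-)}}{2\pi yx}\,\one_{(y_-,y_+)}(x)\,dx+\Big(1-\frac1y\Big)_+\delta_0(dx).
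\]

\begin{theorem}\label{thm:MP}
\leavevmode
\begin{enumerate}[i)]
\item If $a_n=o(\sqrt n)$, then $\mu_n\to\mu^y$ weakly almost surely for every admissible ensemble. Otherwise there is an admissible ensemble for which this convergence fails even in probability.
\item Let $\rho_n=\min\{1,(1+a_n^2)/n\}$. For each $f\in C_c^\infty(\R)$ there is a constant $C$ such that every admissible ensemble satisfies
\[
\big(\E\,|\ip{\mu_n}f-\ip{\mu^{y_n}}f|^2\big)^{1/2}\le C\rho_n .
\]
Conversely, there are $f\in C_c^\infty(\R)$, $c>0$ and an admissible ensemble such that $\E\ip{\mu_n}f-\ip{\mu^{y_n}}f\ge c\rho_n$ for all large $n$.
\item Let $q\ge2$ be real. The convergence $\ip{\mu_n}{x^q}\to\ip{\mu^y}{x^q}$ holds in probability for every admissible ensemble if and only if $a_n=o(n^{1/q})$. It holds almost surely for every admissible ensemble if and only if
\begin{equation}\label{eq:momcrit}
\sum_n\exp(-cn^{1/q}/a_n)<\infty\qquad\text{for all }c>0 .
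\end{equation}
\end{enumerate}
\end{theorem}

Condition \eqref{eq:momcrit} holds for all $q$ exactly when $a_n=o(n^\epsilon)$ for all $\epsilon>0$, which recovers the moment convergence in \cite[Theorem 1]{FH}. Part $ii)$ shows that the i.i.d.\ rate $1/n$ persists as long as $a_n$ is bounded, and that at the critical scale $a_n=t\sqrt n$, $0<t\le1$, the worst deviation from the MP law is of order $t^2$.

We turn to the edge of the spectrum.

\begin{theorem}\label{thm:norm}
\leavevmode
\begin{enumerate}[i)]
\item For each $\delta>0$ there are $C,c>0$ such that, for every admissible ensemble, the expected number of eigenvalues of $V_n$ at distance at least $\delta$ from $\supp\mu^y$ is at most $C(a_n^2+e^{-cn})$. Moreover, $\E\|V_n\|\le C(1+a_n)$.
\item $\|V_n\|\to y_+$ in probability for every admissible ensemble if and only if $a_n\to0$. If $a_n\to0$ and $y\le1$, then also $\lambda_{\min}(V_n)\to y_-$ in probability.
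\item $\|V_n\|\to y_+$ almost surely for every admissible ensemble if and only if
\begin{equation}\label{eq:normcrit}
\sum_n\exp(-c/a_n)<\infty\qquad\text{for all }c>\frac1{2\sqrt y}.
\end{equation}
\end{enumerate}
\end{theorem}

For $a_n=t/\log n$, condition \eqref{eq:normcrit} means $t\le1/(2\sqrt y)$.

To state the inequality behind these results, let $X$ be any centered Gaussian $p\times n$ matrix, with covariance matrix $\Sigma$ and arbitrary variances. Put
\begin{gather*}
\Delta=\Sigma-I,\qquad T_1=\tfrac1n\E XX^\top-I_p,\qquad T_2=\tfrac1n\E X^\top X-y_nI_n,\\
\kappa^2=n^{-2}\|\Delta\|_2^2+\|T_1\|_2^2+\|T_2\|_2^2,\qquad \tau=n^{-1}|\tr\Delta| .
\end{gather*}
Under (A1) and (A2), the matrices $\Delta,T_1,T_2$ have zero diagonal, and their entries are bounded by $a_n/n$, $a_n/n$ and $y_na_n/n$. Hence
\begin{equation}\label{eq:adm}
\tau=0,\qquad \kappa^2\le3y_n^2a_n^2,\qquad\|\Delta\|_2\le pa_n,\qquad\|\Sigma\|\le1+pa_n .
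\end{equation}
Let $Y$ be a $p\times n$ matrix of independent standard normal variables, and let $V=n^{-1}XX^\top$ and $W=n^{-1}YY^\top$.

\begin{theorem}\label{thm:comp}
Let $\gamma\ge1$ and $f\in C_c^\infty(\R)$. There is $C=C(\gamma,f)$ such that for all $p,n$ with $\gamma^{-1}\le y_n\le\gamma$ and all centered Gaussian $p\times n$ matrices $X$:
\begin{enumerate}[i)]
\item $|\E\tr f(V)-\E\tr f(W)|\le C(\kappa^2+\tau)$.
\item $|\E\tr f(W)-p\ip{\mu^{y_n}}f|\le C$ and $\Var(\tr f(V))\le C(1+\kappa^2)$.
\end{enumerate}
\end{theorem}

The first bound in $ii)$ is classical, and we obtain it along the way.

Our last result concerns individual ensembles, which need not be Gaussian. Call $(X_n)_n$ \emph{linear} if $X_n=\sum_i\xi_{n,i}B_{n,i}$ is a finite sum with deterministic $p\times n$ matrices $B_{n,i}$, where for each $n$ the $\xi_{n,i}$ are independent with mean $0$ and variance $1$, and the family $(\xi_{n,i}^2)_{n,i}$ is uniformly integrable. In distribution, this includes all centered Gaussian ensembles.

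\begin{theorem}\label{thm:linear}
Let $(X_n)_n$ be a linear ensemble whose entries have variance $1$. Assume (A3) and $\|\Sigma_n-I\|_2^2=o(n^3)$. Then $\mu_n\to\mu^y$ weakly in probability if and only if the ESDs of $n^{-1}\E X_nX_n^\top$ and $p^{-1}\E X_n^\top X_n$ both converge weakly to $\delta_1$. In particular, the MP law holds in probability for every linear ensemble with unit variances that satisfies (A3) and (A2) with $a_n=o(\sqrt n)$.
\end{theorem}

The hypothesis says that the root mean square correlation is $o(n^{-1/2})$. One cannot replace $o(n^3)$ by $O(n^3)$. Indeed, let $p=n$ be a power of two, let $O$ be a Hadamard matrix divided by $\sqrt n$, and let $X_n=\sqrt n\,O\diag(\xi_1,\dots,\xi_n)O^\top$ with independent standard normal $\xi_i$. The entries have variance $1$, both expected matrices equal $I$, and $\|\Sigma_n\|_2^2=n^3$. Yet $\mu_n$ tends to the law of $\xi_1^2$.

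\section{Proof of Theorem~\ref{thm:comp}: Analysis of the Resolvent.}\label{sec:comp}

We first prove the estimates for resolvents. Subsection~\ref{sub:prep} collects the basic inequalities, and Subsection~\ref{sub:stab} establishes stability of the Dyson equation. In Subsection~\ref{sub:int} we interpolate between $X$ and $Y$ under a boundedness assumption, which is removed in Subsection~\ref{sub:trunc}. Subsection~\ref{sub:test} treats the variance and passes to test functions.

\subsection{Preparations}\label{sub:prep}

Let $d=p+n$. For $U\in\R^{p\times n}$, put $\hat U=\left(\begin{smallmatrix}0&U\\U^\top&0\end{smallmatrix}\right)$. For $z\in\C$ with $\eta=\im z>0$, define
\[
H=n^{-1/2}\hat X,\qquad G=(H-z)^{-1},\qquad g=\E G .
\]
Then $\|G\|\le1/\eta$ and $\im G:=(G-G^*)/2i\succeq0$. The subscript $0$ marks the same objects for $Y$. In this section, $C$ denotes constants depending only on $\gamma$, and $A\lesssim B$ means $A\le C(|z|+\eta^{-1})^CB$.

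Let $K$ be a real symmetric matrix indexed by $[p]\times[n]$, with eigenvalues $k_i$ and orthonormal eigenvectors $U_i\in\R^{p\times n}$. With $E_\alpha$ the matrix units, define for $B\in\C^{d\times d}$
\[
\Phi_K(B)=\frac1n\sum_{\alpha,\beta}K(\alpha,\beta)\hat E_\alpha B\hat E_\beta=\frac1n\sum_ik_i\hat U_iB\hat U_i .
\]
We abbreviate $\Phi=\Phi_\Sigma$ and $\cR=\Phi_\Delta=\Phi-\Phi_I$. If $\sigma_i,U_i$ are the eigenvalues and eigenvectors of $\Sigma$, we may write $H=\sum_i\xi_iA_i$ with independent standard normal $\xi_i$ and $A_i=\sqrt{\sigma_i/n}\,\hat U_i$. The $A_i$ are orthogonal for the trace inner product, and
\[
\Phi(B)=\sum_iA_iBA_i=\E HBH,\qquad \|A_i\|_2^2\le v^2:=2\|\Sigma\|/n .
\]
Further, let
\[
S=\Phi(I)=\E H^2=S_0+T,\qquad S_0=\diag(I_p,y_nI_n),\qquad T=\diag(T_1,T_2),
\]
so that $\kappa^2=n^{-2}\|\Delta\|_2^2+\|T\|_2^2$ and $\tau=\frac12|\tr T|$. For a linear map $\Psi$ between matrix spaces, $\|\Psi\|_\HS$ is its Hilbert-Schmidt norm with respect to $\|\cdot\|_2$. Finally,
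\[
\cD(B)=I+(z+\Phi(B))B
\]
is the defect of $B$ in the Dyson equation.

\begin{lemma}\label{lem:basic}
For all $B,B'\in\C^{d\times d}$ and all linear maps $\Psi$:
\begin{enumerate}[i)]
\item $\tr[B\Phi_K(B')]=\tr[\Phi_K(B)B']$ and $\|\Phi_K\|_\HS=2\|K\|_2/n$.
\item $\big|n^{-2}\sum_{i,j}k_ik_j\tr[(B\hat U_iB\hat U_j)^2]\big|\le4\|B\|^4\|K\|_2^2/n^2$.
\item $\|\Phi(B)\|\le\|S\|\|B\|$ and $\|\Phi(B)\|_2\le\|S\|\|B\|_2$.
\item $\E\|\Psi(G-g)\|_2^2\le v^2\eta^{-4}\|\Psi\|_\HS^2$.
\item $\|\cD(g)\|_2\le2v\eta^{-3}\|\Sigma\|_2/n$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first identity in $i)$ is cyclicity of the trace. The matrix of $\Phi_K$ is $\mathsf K=n^{-1}\sum_ik_i\hat U_i\otimes\hat U_i$. Since $\tr\hat U_i\hat U_j=2\delta_{ij}$, we have $\|\mathsf K\|_2=2\|K\|_2/n$.

For $ii)$, let $\mathsf F$ be the unitary that swaps the two tensor factors. Since $\tr A^2=\tr[(A\otimes A)\mathsf F]$, the sum equals $\tr[(B\otimes B)\mathsf K(B\otimes B)\mathsf K\mathsf F]$. Its modulus is at most $\|B\|^4\|\mathsf K\|_2^2$.

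For $iii)$, apply the Cauchy-Schwarz inequality to
\[
|u^*\Phi(B)w|\le\|B\|\sum_i|A_iu||A_iw|,\qquad|\tr[B'\Phi(B)]|\le\sum_i\|B'A_i\|_2\|BA_i\|_2 .
\]

For $iv)$, note that $\partial_iG=-GA_iG$, where $\partial_i=\partial/\partial\xi_i$. The Gaussian Poincar\'e inequality and Bessel's inequality give
\[
\Var(\tr B^*G)\le\E\sum_i|\tr[GB^*GA_i]|^2\le v^2\eta^{-4}\|B\|_2^2 .
\]
Sum this over $B=\Psi^*(e_j)$ for an orthonormal basis $(e_j)$ of the target space.

For $v)$, Gaussian integration by parts gives $I+zg=\E HG=-\E[\Phi(G)G]$. Thus $\cD(g)=-\E[\Phi(G-g)G]$, and we apply $iv)$ and $i)$.
\end{proof}

\subsection{Stability of the Dyson equation}\label{sub:stab}

In the next lemma the constant does not depend on the dimension, and the defects need not be small. Both features are essential, since we use it with defects of order $\kappa$.

\begin{lemma}\label{lem:stab}
Let $\Lambda\ge\max\{1,|z|,\eta^{-1},\|S\|\}$. Let $h_1,h_2\in\C^{d\times d}$ satisfy $\im h_j\succeq0$ and $\|h_j\|\le\Lambda$. Then
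\[
\|h_1-h_2\|_2\le49\Lambda^{16}\epsilon,\qquad\text{where }\epsilon=\|\cD(h_1)\|_2+\|\cD(h_2)\|_2 .
\]
\end{lemma}
\begin{proof}
For $j=1,2$, put
\[
Z_j=z+\Phi(h_j),\qquad Q_j=\im Z_j=\eta I+\Phi(\im h_j)\succeq\eta I,\qquad L_j=-Z_j^{-1}.
\]
Then $\|Q_j\|\le\|Z_j\|\le2\Lambda^2$ and $\|L_j\|,\|Q_j^{-1}\|\le\Lambda$. Moreover, $\im L_j=L_jQ_jL_j^*$ and $h_j-L_j=-L_j\cD(h_j)$, so
\begin{equation}\label{eq:hL}
\|h_1-L_1\|_2+\|h_2-L_2\|_2\le\Lambda\epsilon .
\end{equation}
Let $B=Z_1-Z_2=\Phi(h_1-h_2)$. Then $\|B\|\le2\Lambda^2$ and $L_1-L_2=L_1BL_2$. By \eqref{eq:hL} and Lemma~\ref{lem:basic} $iii)$,
\begin{equation}\label{eq:three}
B=\Phi(L_1BL_2)+\cE_0,\qquad\Phi(\im L_j)=Q_j-\eta I+\cE_j\quad(j=1,2),
\end{equation}
where all three error matrices satisfy $\|\cE_j\|_2\le\Lambda^2\epsilon$.

Let $R=\im L_2\succ0$, so that $\|R\|\le\Lambda$, and consider $N=\tr[RB^*Q_1^{-1}B]\ge0$. Inserting the first identity of \eqref{eq:three} for the last factor $B$ gives
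\[
N=\sum_i\tr[C_iD_i]+\tr[RB^*Q_1^{-1}\cE_0],
\]
where
\[
C_i=R^{1/2}B^*Q_1^{-1}A_iL_1Q_1^{1/2},\qquad D_i=Q_1^{-1/2}BL_2A_iR^{1/2}.
\]
The term with $\cE_0$ has modulus at most $\Lambda^4\epsilon\|B\|_2$. Next we use the other two identities in \eqref{eq:three}. In the error terms we bound $\cE_j$ and one factor $B$ in $\|\cdot\|_2$, and all remaining factors in $\|\cdot\|$. This yields
\begin{align*}
\sum_i\|C_i\|_2^2&=\tr[RB^*Q_1^{-1}\Phi(\im L_1)Q_1^{-1}B]\le N+2\Lambda^7\epsilon\|B\|_2,\\
\sum_i\|D_i\|_2^2&=\tr[Q_1^{-1}BL_2\Phi(R)L_2^*B^*]\le N-\eta\|Q_1^{-1/2}BL_2\|_2^2+2\Lambda^7\epsilon\|B\|_2 .
\end{align*}
Since $|\tr[C_iD_i]|\le\frac12(\|C_i\|_2^2+\|D_i\|_2^2)$, the quantity $N$ cancels, and we are left with
\[
\tfrac\eta2\|Q_1^{-1/2}BL_2\|_2^2\le3\Lambda^7\epsilon\|B\|_2 .
\]
On the other hand, $\|B\|_2^2\le\|Q_1\|\|Z_2\|^2\|Q_1^{-1/2}BL_2\|_2^2\le8\Lambda^6\|Q_1^{-1/2}BL_2\|_2^2$. Hence $\|B\|_2\le48\Lambda^{14}\epsilon$. The claim follows from $L_1-L_2=L_1BL_2$ and \eqref{eq:hL}.
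\end{proof}

We first apply this to $Y$. Let
\[
m_1=\int\frac{z}{x-z^2}\,\mu^{y_n}(dx),\qquad m_2=y_nm_1-\frac{1-y_n}z,\qquad M=\diag(m_1I_p,m_2I_n).
\]
Both $m_1$ and $m_2$ are Stieltjes transforms of symmetric probability measures on the interval $[-1-\sqrt{y_n},1+\sqrt{y_n}]$. The quadratic equation for the Stieltjes transform of the MP law (see \cite[Chapter 3]{BS}) takes the form
\begin{equation}\label{eq:MPeq}
1+zm_1+m_1m_2=0,\qquad1+zm_2+y_nm_1m_2=0 .
\end{equation}
This says that $\cD_0(M)=0$. For $Y$ we have $v^2=2/n$ and $\|\Sigma\|_2/n=\sqrt{y_n}$, so Lemma~\ref{lem:basic} $v)$ and Lemma~\ref{lem:stab} give
\begin{equation}\label{eq:white}
\|\cD_0(g_0)\|_2\lesssim n^{-1/2},\qquad\|g_0-M\|_2\lesssim n^{-1/2},\qquad|\tr(g_0-M)|\lesssim1 .
\end{equation}

\subsection{Interpolation}\label{sub:int}

Call $X$ \emph{regular} if $\|\Sigma\|\le2n$ and $\|S\|\le\gamma+1$. This is automatic when $\kappa\le1$.

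\begin{lemma}\label{lem:int}
If $X$ is regular, then
\begin{enumerate}[i)]
\item $\|g-g_0\|_2\lesssim\kappa+(1+\kappa)v+n^{-1/2}$,
\item $|\tr(g-g_0)|\lesssim\kappa^2+\tau$.
\end{enumerate}
\end{lemma}
\begin{proof}
The law of $Y$ is invariant under permutations and sign changes of its rows and columns. This has two consequences. First, $g_0=\diag(b_1I_p,b_2I_n)$ with $|b_j|\le1/\eta$, so that
\begin{equation}\label{eq:Rg0}
\|\cR(g_0)\|_2=\|\diag(b_2T_1,b_1T_2)\|_2\le\kappa/\eta .
\end{equation}
Second, $\E\tr[G_0\hat E_\alpha G_0\hat E_\beta]$ vanishes for $\alpha\ne\beta$, while for $\alpha=\beta$ it does not depend on $\alpha$ and has modulus at most $2\eta^{-2}$. Therefore
\begin{equation}\label{eq:psi0}
|\E\tr[G_0\cR(G_0)]|\le2\eta^{-2}\tau .
\end{equation}

\noindent\underline{$i)$} We have $\cD(g_0)=\cD_0(g_0)+\cR(g_0)g_0$, so $\|\cD(g_0)\|_2\lesssim n^{-1/2}+\kappa$ by \eqref{eq:white} and \eqref{eq:Rg0}. Since $\|\Sigma\|_2/n\le\sqrt\gamma+\kappa$, Lemma~\ref{lem:basic} $v)$ gives $\|\cD(g)\|_2\lesssim(1+\kappa)v$. Now apply Lemma~\ref{lem:stab}.

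\noindent\underline{$ii)$} Take $X$ and $Y$ independent, and let $X_t=\sqrt t\,X+\sqrt{1-t}\,Y$ for $t\in[0,1]$, with associated $H_t,G_t,g_t$. The covariance matrix of $X_t$ is $I+t\Delta$. So $X_t$ is regular, its parameter $\kappa$ is $t\kappa$, and its parameter $v$ is at most $2$. By $i)$, $\|g_t-g_0\|_2\lesssim1+\kappa$. Parts $i)$ and $iii)$ of Lemma~\ref{lem:basic} give
\[
\|\cR(B)\|_2\le\min\{2\kappa,2\gamma+1\}\,\|B\|_2 ,
\]
and hence $\|\cR(g_t-g_0)\|_2\lesssim\kappa$. Also $\E\|\cR(G_t-g_t)\|_2^2\lesssim\kappa^2$ by Lemma~\ref{lem:basic} $iv)$. Together with \eqref{eq:Rg0}, this shows
\begin{equation}\label{eq:RG}
\E\|\cR(G_t)\|_2^2\lesssim\kappa^2\qquad\text{for all }t\in[0,1].
\end{equation}

Let $k_i,U_i$ now be the eigenvalues and eigenvectors of $\Delta$. For smooth $F$ with bounded derivatives, Gaussian integration by parts gives the interpolation formula
\[
\frac d{dt}\E F(H_t)=\frac1{2n}\sum_ik_i\,\E\frac{d^2}{ds^2}\Big|_{s=0}F(H_t+s\hat U_i).
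\]
We apply it twice, using $(H+sA-z)^{-1}=G-sGAG+s^2GAGAG+O(s^3)$. Put $\psi_t(z)=\E\tr[G_t\cR(G_t)]$. Since $\partial_zG=G^2$, Lemma~\ref{lem:basic} $i)$ yields
\begin{align}
\frac d{dt}\tr g_t&=\E\tr[G_t^2\cR(G_t)]=\tfrac12\partial_z\psi_t(z),\label{eq:d1}\\
\frac d{dt}\psi_t(z)&=2\,\E\tr[(G_t\cR(G_t))^2]+\frac1{n^2}\sum_{i,j}k_ik_j\,\E\tr[(G_t\hat U_iG_t\hat U_j)^2].\label{eq:d2}
\end{align}
Both terms in \eqref{eq:d2} are $\lesssim\kappa^2$ in modulus, the first by \eqref{eq:RG} and the second by Lemma~\ref{lem:basic} $ii)$. With \eqref{eq:psi0} we get $|\psi_t(z)|\lesssim\kappa^2+\tau$. By Cauchy's estimate on the circle of radius $\eta/2$ around $z$, the same bound holds for $\partial_z\psi_t(z)$. Integrating \eqref{eq:d1} over $t$ finishes the proof.
\end{proof}

\subsection{Truncation}\label{sub:trunc}

The matrix $S$ is block diagonal, so each of its spectral projections has the form $P=\diag(P_1,P_2)$. The matrix $X'=P_1XP_2$ is centered Gaussian, with $H'=PHP$. We mark its parameters by a prime.

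\begin{lemma}\label{lem:proj}
Let $r=\rank(I-P)$. Then $0\preceq S'\preceq PSP\preceq S$, and
\[
\tr(S-S')\le2\tr[(I-P)S],\qquad\|\Delta'\|_2^2\le\|\Delta\|_2^2+rd,\qquad|\tr(G-G')|\le4r/\eta .
\]
\end{lemma}
\begin{proof}
We have $S'=\E\,PHPHP\preceq PSP$, and $P$ commutes with $S$. Next,
\[
\tr(S-S')=\E(\|H\|_2^2-\|PHP\|_2^2)\le2\,\E\|(I-P)H\|_2^2=2\tr[(I-P)S].
\]
The projection $\Pi:U\mapsto P_1UP_2$ has corank at most $rd$, and $\Delta'=\Pi\Delta\Pi-(I-\Pi)$ is an orthogonal sum. Finally, $G-G'$ has rank at most $\rank(H-H')\le2r$ and norm at most $2/\eta$.
\end{proof}

\begin{lemma}\label{lem:res}
Every centered Gaussian matrix $X$ satisfies $|\tr(g-g_0)|\lesssim\kappa^2+\tau$.
\end{lemma}
\begin{proof}
We reduce to a regular matrix in two steps. Let $P$ be the spectral projection of $S$ onto $[0,\gamma+1]$. The matrix $T=S-S_0$ commutes with $S$, and its eigenvalues on the range of $I-P$ exceed $1$. Hence $r\le\kappa^2$ and $\tr[(I-P)S]\le(\gamma+1)\kappa^2$. Lemma~\ref{lem:proj} gives
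\[
\|S'\|\le\gamma+1,\qquad\tr(S-S')\le C\kappa^2,\qquad\|\Delta'\|_2\le Cn\kappa,\qquad|\tr(g-g')|\lesssim\kappa^2 .
\]

Next, write $X'\stackrel d=X^\flat+X^\sharp$ with independent centered Gaussian matrices whose covariance matrices are $\min\{\Sigma',2n\}$ and $(\Sigma'-2n)_+$, in the sense of functional calculus. Since $(\sigma-2n)_+\le(\sigma-1)^2/n$,
\[
\tr S^\sharp=\E\|H^\sharp\|_2^2\le2\|\Delta'\|_2^2/n^2\le C\kappa^2 .
\]
In the expansion $G'=G^\flat-G^\flat H^\sharp G^\flat+G^\flat H^\sharp G'H^\sharp G^\flat$, the middle term has mean zero. Thus $|\tr(g'-g^\flat)|\le\eta^{-3}\E\|H^\sharp\|_2^2\lesssim\kappa^2$.

The matrix $X^\flat$ is regular because $S^\flat=S'-S^\sharp\preceq S'$, and $\|\Delta^\flat\|_2\le\|\Delta'\|_2$. Moreover, $T^\flat=T-J$, where $J=S-S^\flat\succeq0$ has trace at most $C\kappa^2$. This gives $\tau^\flat\le\tau+C\kappa^2$. Since $\|T^\flat\|\le\gamma+1$, it also gives
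\[
\|T^\flat\|_2^2=\tr[T^\flat T]-\tr[T^\flat J]\le\kappa\|T^\flat\|_2+C\kappa^2 .
\]
Hence $\kappa^\flat\le C\kappa$, and Lemma~\ref{lem:int} $ii)$ for $X^\flat$ completes the proof.
\end{proof}

\subsection{The variance and general test functions}\label{sub:test}

We bound the variance by second derivatives, in the spirit of \cite{Ch2}. The spectrum of $H$ is symmetric, so $\tr G$ is an even function of $\xi$, and $\E\,\partial_i\tr G=0$. Two applications of the Poincar\'e inequality therefore give $\Var(\tr G)\le\sum_{i,j}\E|\partial_i\partial_j\tr G|^2$. Here
\[
\partial_i\partial_j\tr G=\tr[G^2A_iGA_j]+\tr[G^2A_jGA_i]=\sqrt{w_iw_j}\,b_{ij},\qquad w_i=2\sigma_i/n,
\]
where $(b_{ij})$ is the matrix, in the orthonormal system $\hat U_i/\sqrt2$, of a symmetric bilinear form of norm at most $2\eta^{-3}$. Thus $\sum_j|b_{ij}|^2\le4\eta^{-6}$. Using $w_iw_j\le(w_i^2+w_j^2)/2$, we obtain
\begin{equation}\label{eq:var}
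\Var(\tr G)\le4\eta^{-6}\sum_iw_i^2=16\eta^{-6}\|\Sigma\|_2^2/n^2\lesssim1+\kappa^2 .
\end{equation}

Now let $f\in C_c^\infty(\R)$ and $\phi(s)=f(s^2)$, so that $\tr\phi(H)=2\tr f(V)+(n-p)f(0)$. By the Helffer-Sj\"ostrand formula (see \cite[Section 5.5]{AGZ}), for every integer $m\geq1$ there is a continuous, compactly supported $\omega:\C\to\C$ with $|\omega(z)|\le C_{m,f}|\im z|^m$ and
\[
\phi(s)=\int_\C\frac{\omega(z)}{s-z}\,d^2z\qquad(s\in\R).
\]
Consequently $\int\omega\tr G\,d^2z=\tr\phi(H)$ and $\int\omega\tr M\,d^2z=2p\ip{\mu^{y_n}}f+(n-p)f(0)$. The bounds in Lemma~\ref{lem:res}, \eqref{eq:white} and \eqref{eq:var} extend to $\im z<0$ by conjugation. Choose $m$ larger than the exponents hidden in $\lesssim$ and integrate these bounds against $|\omega|$, using Minkowski's inequality for the variance. This proves Theorem~\ref{thm:comp}. \qed

\section{Proof of Theorem~\ref{thm:MP}: Analysis of the ESD and its Moments.}\label{sec:MP}

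We bound the eigenvalues outside the MP support in Subsection~\ref{sub:out}, prove the convergence statements in Subsection~\ref{sub:conv}, and show their optimality in Subsection~\ref{sub:counter}. From now on, $\gamma=\sup_n\max\{y_n,1/y_n\}$, which is finite by (A3). We use three standard facts.
\begin{enumerate}
\item[(F1)] If $F$ is $L$-Lipschitz for $\|\cdot\|_2$, and $m$ is the mean or a median of $F(X)$, then $\Prob(F(X)>m+t)\le\exp(-t^2/(2L^2\|\Sigma\|))$ for $t>0$; see \cite{Ledoux}.
\item[(F2)] With probability at least $1-2e^{-t^2/2}$, all $\min\{p,n\}$ singular values of $Y$ lie between $|\sqrt n-\sqrt p|-t$ and $\sqrt n+\sqrt p+t$; see \cite[Theorem II.13]{DS}.
\item[(F3)] The ordered vector of singular values is a $1$-Lipschitz map from $\|\cdot\|_2$ to $\ell^2$ (Mirsky's inequality).
\end{enumerate}

\subsection{Eigenvalues outside the support}\label{sub:out}

Wick's formula gives
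\begin{equation}\label{eq:wick}
\E\tr V^2=\|I+T_1\|_2^2+\|y_nI+T_2\|_2^2+\frac1{n^2}\sum_{i,j,s,t}\Sigma((i,s),(j,t))\,\Sigma((j,s),(i,t)).
\end{equation}
Substitute $\Sigma=I+\Delta$, note that $\tr T_1=\tr T_2=n^{-1}\tr\Delta$, and apply the Cauchy-Schwarz inequality to the part of the sum that is quadratic in $\Delta$. The result is
\begin{equation}\label{eq:second}
\big|\E\tr V^2-\E\tr W^2-\|T\|_2^2\big|\le n^{-2}\|\Delta\|_2^2+C\tau .
\end{equation}

\begin{lemma}\label{lem:out}
Assume (A3), and let $\delta>0$. There are $C,c>0$ such that for every centered Gaussian $p\times n$ matrix $X$, the eigenvalues $\lambda_i$ of $V$ satisfy
\begin{enumerate}[i)]
\item $\E\,\#\{i:\operatorname{dist}(\lambda_i,\supp\mu^y)\ge\delta\}\le C(\kappa^2+\tau+e^{-cn})$,
\item $\E\sum_i\lambda_i^2\one_{\{\lambda_i\ge y_++\delta\}}\le C(\kappa^2+\tau+e^{-cn})$.
\end{enumerate}
\end{lemma}
\begin{proof}
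Choose a smooth $\chi:\R\to[0,1]$ that equals $1$ within distance $\delta/2$ of $\supp\mu^y$ and vanishes at distance $\delta$ or more. For large $n$, the matrix $W$ is singular only if $y\ge1$, in which case $0\in\supp\mu^y$. So (F2) implies $\E\tr[(I+W^2)(I-\chi(W))]\le Ce^{-cn}$.

The two random quantities in the lemma are at most $p-\tr\chi(V)$ and $\tr V^2-\tr[V^2\chi(V)]$, respectively. By Theorem~\ref{thm:comp} $i)$ and \eqref{eq:second}, replacing $V$ by $W$ changes the expectations of these upper bounds by at most $C(\kappa^2+\tau)$.
\end{proof}

\subsection{Convergence}\label{sub:conv}

The upper bound in $ii)$ follows from Theorem~\ref{thm:comp}, \eqref{eq:adm} and the boundedness of $f$.

For $i)$, let $a_n=o(\sqrt n)$ and $f\in C_c^\infty(\R)$. By $ii)$, $\E\ip{\mu_n}f\to\ip{\mu^y}f$. Since $s\mapsto f(s^2)$ is Lipschitz, (F3) shows that $\ip{\mu_n}f$ is a $C/n$-Lipschitz function of $X_n$. By \eqref{eq:adm}, $\|\Sigma_n\|\le Cn^{3/2}$. Hence (F1) gives
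\[
\Prob(|\ip{\mu_n}f-\E\ip{\mu_n}f|>t)\le2\exp(-ct^2\sqrt n).
\]
Apply the Borel-Cantelli lemma to a countable dense family of $f$. We get almost sure vague convergence to $\mu^y$. It is weak convergence because $\mu^y$ is a probability measure.

For $iii)$, let $a_n=o(n^{1/q})$, which is also implied by \eqref{eq:momcrit}. Put $b=\sqrt{y_++1}$ and
\[
\Theta_n=\Big(\sum_i(\sqrt{\lambda_i}-b)_+^{2q}\Big)^{1/(2q)}.
\]
If $\lambda>4b^2$, then $\sqrt\lambda\le2(\sqrt\lambda-b)$. Hence
\[
0\le\ip{\mu_n}{x^q}-\ip{\mu_n}{\min\{x,4b^2\}^q}\le(2\Theta_n)^{2q}/p .
\]
In view of $i)$, it remains to show $\Theta_n/n^{1/(2q)}\to0$ in the required sense. As $2q\ge4$, we have $\Theta_n^4\le\sum_i\lambda_i^2\one_{\{\lambda_i\ge b^2\}}$. Lemma~\ref{lem:out} $ii)$ therefore gives $\E\Theta_n\le C(1+a_n)^{1/2}=o(n^{1/(2q)})$. By (F3), $\Theta_n$ is $n^{-1/2}$-Lipschitz in $X_n$, and $\|\Sigma_n\|/n\le n^{-1}+\gamma a_n$. So for $t>0$ and large $n$, (F1) yields
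\[
\Prob\big(\Theta_n>2tn^{1/(2q)}\big)\le\exp\Big(-\frac{t^2n}4\Big)+\exp\Big(-\frac{t^2n^{1/q}}{4\gamma a_n}\Big).
\]
This tends to zero, and it is summable under \eqref{eq:momcrit}.

\subsection{Optimality}\label{sub:counter}

\noindent\underline{Statements $i)$ and $ii)$.} We may assume $p\ge2$. Let $h$ be the power of two with $p/4<h\le p/2$, and let $K$ be an $h\times h$ Hadamard matrix. Put $b_n=\min\{a_n,n/\sqrt p\}$, and let $\Gamma$ be the matrix $(b_n/n)\hat K$, padded with zeros to size $p\times p$. Then $\Gamma$ has zero diagonal, its entries are bounded by $a_n/n$, and
\[
\|\Gamma\|=b_n\sqrt h/n\le1,\qquad\|\Gamma\|_2^2=2h^2b_n^2/n^2\ge y_n^2b_n^2/8 .
\]
So $X_n=(I+\Gamma)^{1/2}Y$ is admissible, and $\|V_n\|\le2\|W\|$. Since $\ip{\mu^{y_n}}{x^2}=1+y_n$, formula \eqref{eq:wick} gives
\[
\E\ip{\mu_n}{x^2}-\ip{\mu^{y_n}}{x^2}=\frac1n+\Big(1+\frac1n\Big)\frac{\|\Gamma\|_2^2}p\ge\frac1n+\frac{y_nb_n^2}{8n}\ge c\rho_n .
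\]
Take $f\in C_c^\infty(\R)$ with $f(x)=x^2$ on $[0,2y_++2]$. By (F2), replacing $x^2$ by $f$ changes the left side by an exponentially small amount. This proves the lower bound in $ii)$. If $a_n\neq o(\sqrt n)$, then $\limsup\rho_n>0$, so $\E\ip{\mu_n}f\not\to\ip{\mu^y}f$. By bounded convergence, the MP law fails in probability.

\smallskip
\noindent\underline{Statement $iii)$.} We use the equicovariant ensemble of \cite{FH}, with independent matrices for different $n$. For $0<b_n\le\min\{a_n,n\}$, let
\begin{equation}\label{eq:equi}
X_n=\sqrt{1-b_n/n}\;Y_n+\sqrt{b_n/n}\;Z_n\one_p\one_n^\top ,
\end{equation}
where $\one_k\in\R^k$ is the vector of ones, and all $Z_n$ and all entries of all $Y_n$ are independent and standard normal. This ensemble is admissible. The variable $\one_p^\top X_n\one_n$ has variance at least $b_np^2n$, so
\begin{equation}\label{eq:low}
\|V_n\|\ge\frac{(\one_p^\top X_n\one_n)^2}{pn^2}\ge y_nb_n\zeta_n^2
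\end{equation}
with independent standard normal variables $\zeta_n$.

Choose $b_n=\min\{a_n,n^{1/q}\}$. Then $X_n$ is a rank one perturbation of $(1-o(1))Y_n$, so $\mu_n\to\mu^y$ almost surely. Moreover,
\[
\ip{\mu_n}{x^q}\ge\ip{\mu_n}{\min\{x,y_+\}^q}+(\|V_n\|^q-y_+^q)/p ,
\]
and the first term on the right tends to $\ip{\mu^y}{x^q}$ almost surely. If the $q$-th moment converges to $\ip{\mu^y}{x^q}$, in probability or almost surely, then \eqref{eq:low} forces $b_n\zeta_n^2/n^{1/q}\to0$ in the same sense. In either case $b_n=o(n^{1/q})$, so $a_n=b_n$ for large $n$. In the almost sure case, the second Borel-Cantelli lemma gives $\sum_n\Prob(\zeta_n^2>cn^{1/q}/a_n)<\infty$ for all $c>0$. This implies \eqref{eq:momcrit}, since $\Prob(\zeta_n^2>u)\ge e^{-u}$ for large $u$. \qed

\section{Proof of Theorem~\ref{thm:norm}: Analysis of the Largest Eigenvalue.}\label{sec:norm}

Statements $i)$ and $ii)$ follow quickly from the previous section. For $iii)$ we need the effect of finite rank perturbations, which is the subject of Subsection~\ref{sub:spike}.

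\subsection{Convergence in probability}

Statement $i)$ follows from Lemma~\ref{lem:out} and \eqref{eq:adm}, because
\[
\|V_n\|\le y_++1+\Big(\sum_i\lambda_i^2\one_{\{\lambda_i\ge y_++1\}}\Big)^{1/2}.
\]
If $a_n\to0$, then by $i)$ the probability of an eigenvalue at distance $\delta$ or more from $\supp\mu^y$ tends to zero. By Theorem~\ref{thm:MP} $i)$, every neighborhood of $y_+$ or $y_-$ eventually contains an eigenvalue. This gives both limits in $ii)$. If $a_n\not\to0$, take \eqref{eq:equi} with $b_n=\min\{a_n,1\}$. Then \eqref{eq:low} shows that $\limsup\Prob(\|V_n\|>y_++1)>0$.

\subsection{Finite rank perturbations}\label{sub:spike}

For $x>1+\sqrt y$, let $w(x)$ be the unique solution in $(0,y^{-1/2})$ of
\begin{equation}\label{eq:w}
x^2=(1+w)(1+yw)/w .
\end{equation}
Then $1/w(x)$ decreases to $\sqrt y$ as $x\downarrow1+\sqrt y$. For i.i.d.\ entries, the next lemma is due to Benaych-Georges and Nadakuditi \cite{BGN}, and we adapt their reduction to a matrix of fixed size.

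\begin{lemma}\label{lem:spike}
Assume (A3), and let $X_n$ be centered Gaussian matrices with $\kappa_n+\tau_n\to0$. Fix an integer $k\ge1$, $x>1+\sqrt y$ and $\theta>0$. Then, uniformly over deterministic $p\times n$ matrices $B$ of rank at most $k$,
\[
\Prob(\|n^{-1/2}X_n+B\|<x)\longrightarrow
\begin{cases}1&\text{if }\|B\|\le\theta\text{ and }\theta^2<1/w(x),\\0&\text{if }\|B\|\ge\theta\text{ and }\theta^2>1/w(x).\end{cases}
\]
\end{lemma}
\begin{proof}
It suffices to treat an arbitrary sequence $B=B_n$ of such matrices. By the singular value decomposition, $\hat B=\cU\hat D\cU^\top$, where $D$ is a $k\times k$ diagonal matrix with $\|D\|=\|B\|$, and $\cU$ is a block diagonal $d\times2k$ isometry.

For large $n$ the matrix $X_n$ is regular, and $v^2\le2/n+2\kappa_n\to0$. By Lemma~\ref{lem:int} $i)$, \eqref{eq:white} and Lemma~\ref{lem:basic} $iv)$, for each $z$ with $\im z>0$,
\begin{equation}\label{eq:iso}
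\cU^\top G(z)\cU\to\diag(m_1(z)I_k,m_2(z)I_k)\quad\text{in probability},
\end{equation}
where $m_1,m_2$ now belong to the ratio $y$. Fix $x'\in(1+\sqrt y,x)$. By Lemma~\ref{lem:out} $i)$, the event $\|H\|\le x'$ has probability tending to $1$. On it, $\|G(x)-G(x+i\eta)\|\le\eta/(x-x')^2$. So \eqref{eq:iso} holds for $z=x$ as well.

The numbers $m_1(x)$ and $m_2(x)$ are negative. By \eqref{eq:MPeq}, their product solves \eqref{eq:w}. It is continuous in $x$, vanishes at infinity, and never equals $y^{-1/2}$. Therefore $m_1(x)m_2(x)=w(x)$.

Work on the event $\|H\|\le x'$, and put $N=\cU^\top(x-H)^{-1}\cU\succ0$. The spectrum of $H+\hat B$ is symmetric, so $\|n^{-1/2}X_n+B\|<x$ is equivalent to $x-H-\hat B\succ0$. This means that all eigenvalues of $(x-H)^{-1/2}\hat B(x-H)^{-1/2}$ are less than $1$. Its nonzero eigenvalues are those of $N^{1/2}\hat DN^{1/2}$. By \eqref{eq:iso}, the latter matrix equals $\sqrt{w(x)}\,\hat D+o_\Prob(1)\|B\|$, and so its largest eigenvalue is $(\sqrt{w(x)}+o_\Prob(1))\|B\|$.
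\end{proof}

\subsection{Almost sure convergence}

\noindent\underline{Sufficiency.} Assume \eqref{eq:normcrit}, so that $a_n\to0$. The MP law gives $\liminf\|V_n\|\ge y_+$ almost surely. For the upper bound, fix $x>1+\sqrt y$ and $\delta>0$. Choose $\theta>0$ and $c$ with
\[
\sqrt y<\theta^2<1/w(x),\qquad\frac1{2\sqrt y}<c<\frac{\theta^2}{2y},
\]
and put $\epsilon=\delta^2/(4c)$ and $r=\lceil\gamma^2/\epsilon^2\rceil$.

Let $\Delta^\sharp$ be the part of the spectral decomposition of $\Delta$ with eigenvalues greater than $\epsilon na_n$. Since $\|\Delta\|_2\le pa_n$, it has rank at most $r$ and norm at most $pa_n$. Write $X_n\stackrel d=X^\flat+X^\sharp$ with independent centered Gaussian matrices whose covariance matrices are $\Sigma-\Delta^\sharp$ and $\Delta^\sharp$. Both are positive semidefinite. With a chi-square variable $\chi_r^2$, we have for large $n$
\begin{equation}\label{eq:sharp}
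\Prob(\|n^{-1/2}X^\sharp\|_2>\theta)\le\Prob(y_na_n\chi_r^2>\theta^2)\le e^{-c/a_n}.
\end{equation}

For $X^\flat$ we have $\|\Delta^\flat\|_2\le\|\Delta\|_2$ and $T^\flat=T-S^\sharp$, where $\|S^\sharp\|_2\le\tr S^\sharp\le2r\gamma a_n\to0$. Thus $\kappa^\flat+\tau^\flat\to0$. Any $B$ with $\|B\|_2\le\theta$ is within operator norm $\delta$ of a matrix of rank at most $\theta^2/\delta^2$ and norm at most $\theta$. By Lemma~\ref{lem:spike}, for large $n$ the median of $\|n^{-1/2}X^\flat+B\|$ is therefore at most $x+\delta$ for all such $B$. Moreover, $\|\Sigma^\flat\|/n\le n^{-1}+\epsilon a_n$. Conditioning on $X^\sharp$ and using (F1) and \eqref{eq:sharp}, we obtain for large $n$
\[
\Prob(\|n^{-1/2}X_n\|>x+2\delta)\le e^{-c/a_n}+\exp\Big(-\frac{\delta^2}{2(n^{-1}+\epsilon a_n)}\Big)\le2e^{-c/a_n}+e^{-\delta^2n/4}.
\]
This is summable. As $x$ and $\delta$ were arbitrary, $\limsup\|V_n\|\le y_+$ almost surely.

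\smallskip
\noindent\underline{Necessity.} Suppose that the series in \eqref{eq:normcrit} diverges for some $c>1/(2\sqrt y)$. By $ii)$ we may assume $a_n\to0$. Choose $c'\in(1/(2\sqrt y),c)$, then $\theta>0$ with $\sqrt y<\theta^2<2c'y$, and then $x>1+\sqrt y$ with $1/w(x)<\theta^2$.

Consider \eqref{eq:equi} with $b_n=\min\{a_n,n\}$. Its first summand satisfies $\kappa_n+\tau_n\to0$. For large $n$, its second summand, divided by $\sqrt n$, has rank one and squared norm $y_na_nZ_n^2$. This is at least $\theta^2$ on the event $\{Z_n^2\ge2c'/a_n\}$, which has probability at least $e^{-c/a_n}$ for large $n$. Conditioning on $Z_n$ and using Lemma~\ref{lem:spike}, we find $\Prob(\|V_n\|\ge x^2)\ge\frac12e^{-c/a_n}$ for large $n$. The $V_n$ are independent, so almost surely $\|V_n\|\ge x^2>y_+$ infinitely often. \qed

\medskip
For \eqref{eq:equi} with $b_n=1$, Lemma~\ref{lem:spike} shows that $\|V_n\|$ converges in law to the variable that equals $y_+$ if $Z^2\le y^{-1/2}$ and $(1+Z^2)(y+Z^{-2})$ otherwise, where $Z$ is standard normal. This is the formula in Theorem 3 $iii)$ of the March 2022 version of \cite{FH}, but with $1+Z^2$ in place of $Z^2$. The difference comes from the cross term $C_n$ in the proof there, whose norm is of order $|Z|$ and is not negligible. The qualitative conclusion drawn there is unaffected, and we have not used that theorem.

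\section{Proof of Theorem~\ref{thm:linear}: Analysis of Linear Ensembles.}\label{sec:linear}

We first replace the $\xi_{n,i}$ by Gaussian variables, by Lindeberg's method as in \cite{Ch1}. Then we prove the criterion in the Gaussian case.

\subsection{Reduction to Gaussian ensembles}

Fix $z$ with $\im z>0$, and let $u_0=\lim n^{-1}\tr M$. By the Stieltjes continuity theorem, the MP law holds in probability if and only if the bounded variable $F=|n^{-1}\tr G-u_0|^2$ satisfies $\E F\to0$ for every such $z$. We show that $\E F$ changes by $o(1)$ when the $\xi_{n,i}$ are replaced by standard normal variables. Constants may depend on $z$.

Let $\epsilon_n=\|\Sigma_n\|_2/n^{3/2}$, which tends to zero. Let $\Pi$ be the spectral projection of $\Sigma_n$ onto $[0,\epsilon_nn]$, acting on $\R^{p\times n}$. For either choice of variables,
\[
\E\|X_n-\Pi X_n\|_2^2=\tr[\Sigma_n(I-\Pi)]\le\|\Sigma_n\|_2^2/(\epsilon_nn)=\epsilon_nn^2 .
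\]
Since $F$ is $C/n$-Lipschitz in $X_n$, passing to $\Pi X_n$ changes $\E F$ by $O(\sqrt{\epsilon_n})$. After this change, $H=\sum_i\xi_{n,i}A_i$, where now $A_i=n^{-1/2}\widehat{\Pi B_{n,i}}$. We have
\[
\|A_i\|_2^2\le2\|\Pi\Sigma_n\Pi\|/n\le2\epsilon_n,\qquad\sum_i\|A_i\|_2^2\le2p .
\]
Differentiating the resolvent gives $|\partial_i\tr G|\le C\sqrt n\|A_i\|_2$ and $|\partial_i^j\tr G|\le C\|A_i\|_2^j$ for $j=2,3$. Hence $|\partial_i^jF|\le C\|A_i\|_2^j/n$ for $j=2,3$. Replace the variables one at a time and expand to second order. The first two moments match, so the total change of $\E F$ is at most
\[
\frac Cn\sum_i\|A_i\|_2^2\cdot\sup_\xi\E\big[\xi^2\min\{1,\sqrt{\epsilon_n}\,|\xi|\}\big],
\]
where $\xi$ ranges over the $\xi_{n,i}$ and a standard normal variable. This tends to zero by uniform integrability.

\subsection{The Gaussian case}

The ESDs of $I+T_1$ and $I+T_2/y_n$ live on $[0,\infty)$ and have mean $1$. So they both converge to $\delta_1$ if and only if $\|T\|_1=o(n)$. We must show that this is equivalent to the MP law.

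Let $L=\max\{\gamma,y_+\}$. Either of the two properties implies
\begin{equation}\label{eq:UI}
\tr(S-L)_+=o(n).
\end{equation}
Indeed, $\tr(S-L)_+\le\|T\|_1$ because $S_0\preceq LI$. On the other hand, Jensen's inequality for the convex function $A\mapsto\tr(A-L)_+$ gives
\[
\tr(S-L)_+\le\E\tr(H^2-L)_+=2p\,\big(1-\E\ip{\mu_n}{\min\{x,L\}}\big),
\]
which is $o(n)$ under the MP law. We may thus assume \eqref{eq:UI}.

Apply Lemma~\ref{lem:proj} to the spectral projection $P$ of $S$ onto $[0,2L]$. By \eqref{eq:UI}, both $r$ and $\tr[(I-P)S]$ are $o(n)$. Hence the MP law holds for $X_n$ if and only if it holds for $X_n'$, and
\[
\|T-T'\|_1=o(n),\qquad\tau'=o(n),\qquad\|\Delta'\|_2^2=o(n^3),\qquad\|S'\|,\|T'\|\le2L .
\]
Since $\|T'\|_1^2/d\le\|T'\|_2^2\le2L\|T'\|_1$, the condition $\|T\|_1=o(n)$ is equivalent to $\|T'\|_2^2=o(n)$.

If $\|T'\|_2^2=o(n)$, then $(\kappa')^2+\tau'=o(n)$, and Theorem~\ref{thm:comp} gives the MP law for $X'_n$. Conversely, assume this law. The noncommutative Khintchine inequality $\E\tr H^{2k}\le(2k-1)!!\,\tr(\E H^2)^k$, valid for centered Gaussian symmetric matrices (see \cite{Buchholz,Tropp}), shows that the third moment of $\E\mu_n'$ is bounded. So its second moment converges to that of $\mu^y$, that is, $\E\tr(V')^2-\E\tr W^2=o(n)$. Now \eqref{eq:second} gives $\|T'\|_2^2=o(n)$.

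Finally, \eqref{eq:adm} only involves covariances. If (A2) holds with $a_n=o(\sqrt n)$, it yields $\|\Delta\|_2^2=o(n^3)$ and $\|T\|_1\le\sqrt d\,\|T\|_2=o(n)$. This proves the last assertion. \qed

\end{document}
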